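\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\title{The Helly order of unions of exactly $k$ convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 52A35; Secondary 05D05}
\keywords{Helly-type theorems, unions of convex sets, Euler characteristic, edge-isoperimetric inequality}

\begin{abstract}
We study finite families of subsets of $\R^d$ all of whose non-empty intersections are unions of exactly $k$ disjoint compact convex sets. Amenta's theorem bounds the Helly order $h(d,k)$ of such families by $k(d+1)$. B\'ar\'any and Kalai conjectured that $h(d,2)=d+1$, and noted that the analogous statement fails for large $k$. We determine the excess $h(d,k)-d$ for all $d$ and $k$, up to absolute constant factors: it is of order $\min\{d,\log(2+k/d)\}$. At both ends of the range we find the exact value. We prove that $h(d,k)=d+1$ if $2k\le d+2$ or $d=1$, which contains the conjecture. We also prove that $h(d,k)\le 2d$ for every $k$, with equality once $k$ is large in terms of $d$.
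\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Helly's theorem says that finitely many convex sets in $\R^d$ have a common point as soon as every $d+1$ or fewer of them do. Much work has gone into finding what remains of this statement when the sets are disconnected. Gr\"unbaum and Motzkin \cite{GM} considered families in which every intersection is a union of \emph{at most} $k$ disjoint compact convex sets. They conjectured that Helly's theorem then holds with $k(d+1)$ in place of $d+1$, and proved this for $k=2$. Larman \cite{Larman} settled the case $k=3$. The general case was treated in the thesis of Morris \cite{Morris}, and proved by Amenta \cite{Amenta}. The bound $k(d+1)$ is best possible. It has been extended to topological settings by Kalai and Meshulam \cite{KM} and by Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG}, and to a combinatorial setting by Eckhoff and Nischke \cite{EN}. Helly-type theorems under more general assumptions on the Betti numbers of the intersections are proved in \cite{GPPTW}.

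\subsection{Unions of exactly $k$ convex sets}
The results above assume an upper bound on the complexity of the intersections. Suppose instead that every non-empty intersection has \emph{exactly} $k$ convex components, and let $h(d,k)$ be the resulting Helly order (see Definition \ref{def:exact}). Then $d+1\le h(d,k)\le k(d+1)$. In their survey of Helly-type problems, B\'ar\'any and Kalai \cite[Section 3.4]{BK} conjecture that
\[
h(d,2)=d+1,
\]
and remark that this becomes false, already in the plane, if $2$ is replaced by a large integer. As we recall it, the planar example is due to Perles and has $k=48$ (compare Example \ref{eg:48}). We also recall a note of G.~Menara treating the case $k=2$ by homological methods. We have not been able to consult it, and we claim no priority for that single case. For general $k$ we know of no earlier upper bound better than $k(d+1)$.

In this paper we treat all $k$. The answer is very different from the one for at most $k$ components. We show that $h(d,k)=d+1$ whenever $2k\le d+2$ (Theorem \ref{thm:few}). We show that $h(d,k)$ never exceeds $2d$ (Theorem \ref{thm:2d}), and equals $2d$ for all sufficiently large $k$ (Theorem \ref{thm:2d-sharp}). The first two of these results together give the conjecture in every dimension. Between the two extremes the growth is logarithmic: there are absolute constants $c,C>0$ such that
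\begin{equation}
\label{eqn:main}
c\,\min\{d,\log(2+k/d)\}\ \le\ h(d,k)-d\ \le\ \min\{d,\ C\log(2+k/d)\}
\end{equation}
for all $d,k\ge1$ (Theorem \ref{thm:main}).

\subsection{The method}
To a family $F_1,\ldots,F_n$ we attach the function $I\mapsto\chi(\bigcap_{i\in I}F_i)$ on the subsets of $\{1,\ldots,n\}$, where $\chi$ is the Euler characteristic. In our situation it counts components. The problem is to find the dimensions in which this function can vanish on the full index set and be equal to $k$ on all other non-empty sets.

For the upper bounds we use the maps between sets of components that are induced by dropping one member of the family. Their sources and targets have the same cardinality, so each of them is exactly as far from being surjective as it is from being injective. An isoperimetric inequality limits the total failure of injectivity. This lets us glue components together until the classical Helly theorem applies. For the lower bounds we use the additivity and multiplicativity of $\chi$, which turn the construction of examples into a search for polynomial identities with non-negative coefficients.

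\medskip
Section \ref{sec:definitions} contains the definitions, the operations on examples, and the encoding of components by tuples. The three upper bounds are proved in Section \ref{sec:upper}, and the matching constructions are given in Section \ref{sec:lower}. Section \ref{sec:conclusion} lists some questions that remain.

\section{Exact families and their profiles}
\label{sec:definitions}

\subsection{Main definitions}
Throughout, $d,k\ge1$ are integers, $[n]=\{1,\ldots,n\}$, and logarithms are to the base $2$.

\begin{notation}
We denote by $\UU_d$ the class of subsets of $\R^d$ that are finite unions of pairwise disjoint non-empty compact convex sets. The empty set belongs to $\UU_d$. The convex sets in question are the connected components of the union $F$, and we call them its \emph{pieces}. Their number is $\chi(F)$. The class $\UU_d$ is closed under finite intersections. For sets $F_1,\ldots,F_n$ and non-empty $I\subset[n]$ we write $F_I=\bigcap_{i\in I}F_i$.
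\end{notation}

\begin{definition}[Exact families and the Helly order]
\label{def:exact}
We call $F_1,\ldots,F_n\in\UU_d$ an \emph{exact $k$-family} if $\chi(F_I)\in\{0,k\}$ for every non-empty $I\subset[n]$. The \emph{Helly order} $h(d,k)$ is the least $h$ with the following property: if every $h$ or fewer members of an exact $k$-family in $\R^d$ have a common point, then all its members do.

An exact $k$-family is \emph{critical} if $F_{[n]}=\emptyset$ and $\chi(F_I)=k$ for all non-empty proper subsets $I$ of $[n]$.
\end{definition}

\begin{remark}
By passing to a minimal subfamily with empty intersection, we see that $h(d,k)$ is the largest size of a critical exact $k$-family in $\R^d$.
\end{remark}

For constructions it is convenient to give a meaning to $F_\emptyset$ too.

\begin{definition}[Profiles]
Let $Q$ be a finite set and $D\ge0$. An \emph{arrangement} in $\R^D$ indexed by $Q$ consists of a set $F_\emptyset\in\UU_D$ and subsets $F_i\in\UU_D$ of $F_\emptyset$, for $i\in Q$. Its \emph{profile} is the function
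\[
f(I)=\chi(F_I),\qquad I\subset Q.
\]
We denote by $\RR_D$ the set of profiles of arrangements in $\R^D$.
\end{definition}

\begin{notation}
Let $x_i(I)=1$ if $i\in I$ and $x_i(I)=0$ otherwise, and let $x^P=\prod_{i\in P}x_i$. We write profiles as polynomials in the $x_i$. A new index $i$ can be added to an arrangement by putting $F_i=F_\emptyset$. This does not change the polynomial, so we omit $Q$ from the notation $\RR_D$.
\end{notation}

By definition,
\begin{equation}
\label{eqn:criterion}
k\,(1-x^{[n]})\in\RR_d\quad\Longrightarrow\quad h(d,k)\ge n.
\end{equation}

\subsection{Operations on profiles}
\begin{proposition}
\label{prop:operations}
The following hold.
\begin{enumerate}
\item $\RR_D$ contains $0$, is closed under addition, and is contained in $\RR_{D+1}$.
\item If $f\in\RR_D$ and $g\in\RR_E$, then $fg\in\RR_{D+E}$.
\item $1\in\RR_0$, and $1+(t-1)x_i\in\RR_1$ for every integer $t\ge1$.
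\item $1-x^P\in\RR_{|P|-1}$ for every non-empty $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
To add two profiles, place the two arrangements far apart and take unions. To multiply them, take Cartesian products of corresponding sets. The profile $1$ comes from a single point. The profile $1+(t-1)x_i$ comes from a segment $F_\emptyset$ containing a set $F_i$ of $t$ points. For (4), let $F_\emptyset$ be a simplex of dimension $|P|-1$ and let the $F_i$, $i\in P$, be its facets. If $|P|=1$ the only facet is empty.
\end{proof}

We use Proposition \ref{prop:operations} freely from now on. It shows that $k(1-x^{[d+1]})\in\RR_d$, and hence
\begin{equation}
\label{eqn:trivial}
h(d,k)\ge d+1.
\end{equation}

\begin{example}
\label{eg:48}
The function
\[
\sum_{i=1}^4(1-x_i)\sum_{\{j,l\}\subset[4]\setminus\{i\}}(1+3x_j)(1+3x_l)
\]
is the profile of twelve disjoint $4\times4$ grids in the plane. Its values on sets of size $1,2,3,4$ are $27,48,48,0$. Adding $21$ isolated points to each of the four sets gives a critical exact $48$-family. Thus $h(2,48)\ge4$.
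\end{example}

\subsection{Pieces as tuples}
\begin{notation}
\label{not:tuples}
Let $F_1,\ldots,F_n$, $n\ge2$, be a critical exact $k$-family in $\R^d$, and let $A_i$ be the set of pieces of $F_i$. For non-empty $I\subset[n]$, let $X(I)\subset\prod_{i\in I}A_i$ be the set of tuples of pieces that have a common point. The intersections of these tuples are the pieces of $F_I$. Therefore
\[
|X(I)|=k\quad\text{for }\emptyset\ne I\ne[n],\qquad X([n])=\emptyset.
\]
We write $X_S=X([n]\setminus S)$, and $\pi_S$ for the map that deletes the coordinates in $S$ from a tuple. We abbreviate to $X_i$, $X_{ij}$, $\pi_i$, $\pi_{ij}$ when $S$ has one or two elements. Note that $\pi_jX_S\subset X_{S\cup\{j\}}$. Finally, for $z\in A_1\times\cdots\times A_n$ we put
\[
P(z)=\{i\in[n]\mid \pi_iz\in X_i\}.
\]
\end{notation}

\begin{lemma}
\label{lem:helly}
For every $z\in A_1\times\cdots\times A_n$ we have $|P(z)|\le d+1$.
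\end{lemma}

\begin{proof}
Suppose $|P(z)|\ge d+2$. Any $d+1$ indices avoid some $i\in P(z)$, so any $d+1$ of the convex sets $z_1,\ldots,z_n$ have a common point. By Helly's theorem all of them do, contrary to $F_{[n]}=\emptyset$.
\end{proof}

\section{Upper bounds}
\label{sec:upper}
In all proofs of this section that involve a critical family we use Notation \ref{not:tuples}.

\subsection{Families with few pieces}
\begin{theorem}
\label{thm:few}
We have $h(d,k)\le\max\{d+1,2k-1\}$. In particular, $h(d,k)=d+1$ if $2k\le d+2$.
\end{theorem}

The proof uses the following lemma, which for binary tuples is due to Bondy \cite{Bondy}.

\begin{lemma}
\label{lem:bondy}
Let $Y\subset\prod_{i\in I}A_i$ be non-empty. There is a set $T\subset I$ with $|T|\le|Y|-1$ such that restriction to $T$ is injective on $Y$. In particular, $\pi_j$ is injective on $Y$ for all but at most $|Y|-1$ indices $j$.
\end{lemma}

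\begin{proof}
Start with $T=\emptyset$. As long as two elements of $Y$ agree on $T$, add to $T$ a coordinate in which they differ. Each step increases the number of distinct restrictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Consider a critical family of size $n\ge\max\{3,2k\}$. We find a tuple $z$ with $P(z)=[n]$. Lemma \ref{lem:helly} then gives $n\le d+1$, which proves the theorem.

Choose $T\subset[n]\setminus\{1\}$ with $|T|\le k-1$ such that restriction to $T$ is injective on $X_1$. Let $U=[n]\setminus(T\cup\{1\})$, so that $|U|\ge n-k\ge k$. For $j\in U$ the map $\pi_j:X_1\to X_{1j}$ is injective, and hence bijective. So for each $y\in X_j$ there is exactly one $x\in X_1$ with $\pi_jx=\pi_1y$. It follows that
\[
Z_j=\{z\mid 1,j\in P(z)\}
\]
has exactly $k$ elements.

Let $Z=\bigcup_{j\in U}Z_j$. Restriction to $T\cup\{1\}$ maps $Z$ into $X(T\cup\{1\})$. It is injective on $Z$, because $\pi_1z\in X_1$ is determined by its coordinates in $T$. Hence $|Z|\le k$, and $Z_j=Z$ for every $j\in U$. Fix $z\in Z$. Then $P(z)\supset U\cup\{1\}$, and so $|P(z)|\ge k+1$.

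Suppose that $m\notin P(z)$. The set $Y=X_m\cup\{\pi_mz\}$ has $k+1$ elements. For each $i\in P(z)$ we have $\pi_iY\subset X_{im}$, so $\pi_i$ is not injective on $Y$. This happens for at least $k+1$ indices $i$, contradicting Lemma \ref{lem:bondy}.
\end{proof}

\subsection{A bound independent of the number of pieces}
\begin{theorem}
\label{thm:2d}
For every $k$ we have $h(d,k)\le2d$.
\end{theorem}

We use lexicographic minima, as in the standard proof of the fractional Helly theorem \cite[Section 8.1]{Matousek}. The underlying sweeping argument goes back to Wegner \cite{Wegner}.

\begin{proof}
Consider a critical family of size $n\ge3$. Let $\mathcal{A}$ be the disjoint union of the sets $X_i$, and $\mathcal{B}$ that of the sets $X_{ij}$. Then $|\mathcal{A}|=kn$ and $|\mathcal{B}|=k\binom n2$. For $x\in\mathcal{A}\cup\mathcal{B}$, let $p(x)$ be the lexicographically least common point of the pieces in $x$.

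The map $p$ is injective on $\mathcal{A}$. Indeed, for $x\in X_i$ the point $p(x)$ lies in every $F_j$ with $j\ne i$, and therefore not in $F_i$. So it determines $i$, and then it determines $x$.

Say that $x\in\mathcal{A}$ \emph{owns} $y\in\mathcal{B}$ if $p(y)=p(x)$. Each $y$ has at most one owner. The points lexicographically smaller than $p(x)$ form a convex set, which has no point in common with all the pieces of $x$. By Helly's theorem, there are at most $d$ pieces of $x$ whose intersection already misses this set. Deleting any other piece from $x$ leaves $p(x)$ unchanged. Hence $x$ owns at least $n-1-d$ elements of $\mathcal{B}$.

Let $x_0\in\mathcal{A}$ minimize $p$. Each of the $n-1$ tuples $y=\pi_jx_0$ satisfies $p(y)\le p(x_0)$, so none of them is owned by an element other than $x_0$. Therefore
\[
k\binom n2\ \ge\ (kn-1)(n-1-d)+(n-1)\ =\ kn(n-1-d)+d.
\]
This gives $(n-1)/2>n-1-d$, that is, $n\le2d$.
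\end{proof}

\begin{corollary}[The conjecture of B\'ar\'any and Kalai]
For every $d\ge1$ we have $h(d,2)=d+1$.
\end{corollary}

\begin{proof}
Combine \eqref{eqn:trivial} with Theorem \ref{thm:few} if $d\ge2$, and with Theorem \ref{thm:2d} if $d=1$.
\end{proof}

\subsection{The logarithmic bound}
\begin{theorem}
\label{thm:log}
There is an absolute constant $C$ such that
\[
h(d,k)\le d+C\log(2+k/d).
\]
\end{theorem}

The proof has the same two steps as that of Theorem \ref{thm:few}. We first find tuples $z$ with $P(z)$ large, and then bound the number of indices missing from $P(z)$. Lemma \ref{lem:bondy} has to be replaced by a quantitative statement.

\begin{notation}
For $Y\subset\prod_{i\in I}A_i$ and $j\in I$, the \emph{defect} of $Y$ in direction $j$ is $\delta_j(Y)=|Y|-|\pi_jY|$. Adding an element to $Y$ increases $\delta_j(Y)$ by $0$ or $1$.
\end{notation}

The next lemma is a truncated form of the edge-isoperimetric inequality for the cube \cite{Harper}, and is proved by the usual slicing argument.

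\begin{lemma}
\label{lem:iso}
Let $Y\subset\prod_{i\in I}A_i$ be non-empty, and let $s\ge1$.
\begin{enumerate}
\item If $Y_j\subset Y$ and $|\pi_jY_j|\le s$ for each $j\in I$, then
\[
\sum_{j\in I}\delta_j(Y_j)\le|Y|(\log s+3).
\]
\item If $e_j$, $j\in I$, are integers with $0\le e_j\le\min\{s,\delta_j(Y)\}$, then
\[
\sum_{j\in I}e_j\le|Y|(\log s+3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $m\ge1$ let
\[
w(m)=\sum_{0\le t<\lfloor\log m\rfloor}\min\{1,s/2^t\}.
\]
The function $w$ is non-decreasing, $w(m)\le\log s+3$, and $w(2m)\ge w(m)+\min\{1,s/m\}$. We prove by induction on $|Y|$ that the sum in (1) is at most $|Y|\,w(|Y|)$. This is clear if $|Y|=1$.

Otherwise choose a coordinate $j$ that is not constant on $Y$. Split $Y$ according to this coordinate into slices $Y^1,\ldots,Y^p$, with $Y^1$ the largest. Then $2|Y^a|\le|Y|$ for $a\ge2$. For $i\ne j$ we have $\delta_i(Y_i)=\sum_a\delta_i(Y_i\cap Y^a)$. Since $\pi_j$ is injective on each slice,
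\[
\delta_j(Y_j)\le\sum_{a\ge2}|Y_j\cap Y^a|\le\sum_{a\ge2}\min\{|Y^a|,s\}.
\]
By the induction hypothesis applied to the slices, the sum in (1) is at most
\[
|Y^1|\,w(|Y^1|)+\sum_{a\ge2}|Y^a|\Big(w(|Y^a|)+\min\{1,s/|Y^a|\}\Big)\le|Y|\,w(|Y|).
\]

For (2), let $Y_j\subset Y$ be minimal with $\delta_j(Y_j)=e_j$. Every non-empty fiber of $\pi_j$ on $Y_j$ has at least two elements. Hence $|\pi_jY_j|\le e_j\le s$, and (1) applies.
\end{proof}

\begin{proposition}
\label{prop:gluing}
Consider a critical exact $k$-family of size $n\ge2+432(\log k+3)$. There is a set $Z\subset A_1\times\cdots\times A_n$ with $k/2\le|Z|\le k$, such that $|P(z)|\ge n/2$ for every $z\in Z$.
\end{proposition}

\begin{proof}
Put $L=\log k+3$. By Lemma \ref{lem:iso}(1) with $s=k$, we have $\sum_{t\notin S}\delta_t(X_S)\le kL$ whenever $|S|\in\{1,2\}$. For a three-element set $B\subset[n]$, let
\[
\Delta(B)=\sum_{\emptyset\ne S\subsetneq B}\ \sum_{t\in B\setminus S}\delta_t(X_S).
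\]
This sum has nine terms, and its average over all $B$ is at most $9kL/(n-2)$. We can therefore fix $i\ne j$ such that
\begin{equation}
\label{eqn:average}
\sum_{m\ne i,j}\Delta(\{i,j,m\})\le9kL.
\end{equation}
Let $Z_0$ be the set of tuples $z$ such that $i,j\in P(z)$, and $\pi_{ij}z$ has exactly one preimage in $X_i$ and exactly one in $X_j$. Such a tuple is determined by $\pi_{ij}z\in X_{ij}$, so $|Z_0|\le k$.

Let $B=\{i,j,m\}$. For each of the six sets $S$ with $\emptyset\ne S\subsetneq B$, the restriction map $X_S\to X_B$ is a composition of at most two of the maps occurring in $\Delta(B)$. Its image thus has at least $k-\Delta(B)$ elements. If a map between two $k$-element sets misses $e$ points, then at most $2e$ of its fibers have size different from one. Hence at least $k-12\Delta(B)$ elements $v\in X_B$ have exactly one preimage in each of the six sets $X_S$.

For such a $v$, let $v^i\in X_i$, $v^j\in X_j$ and $v^m\in X_m$ be its preimages. Both $\pi_jv^i$ and $\pi_iv^j$ are preimages of $v$ in $X_{ij}$, so they are equal. The same holds for the other two pairs. So the three tuples are restrictions of a single tuple $z$. It satisfies $z\in Z_0$ and $m\in P(z)$, and different $v$ give different $z$.

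Summing over $m$ and using \eqref{eqn:average}, we obtain
\[
\sum_{z\in Z_0}(|P(z)|-2)\ \ge\ k(n-2)-108kL\ \ge\ \tfrac34k(n-2).
\]
The sum has at most $k$ terms, each at most $n-2$. So at least $k/2$ of the terms are at least $(n-2)/2$. Let $Z$ consist of the corresponding tuples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Consider a critical family of size $n=d+1+r$. We may assume that $r\ge1$. Then $\log(k/n)\le\log(2+k/d)$, and the latter is at least $1$. So it suffices to bound $r$ by $C_1+C_2\log(k/n)$, with absolute constants $C_1,C_2>0$.

Suppose first that $n<2+432(\log k+3)$. Since $\log k=\log(k/n)+\log n$ and $432\log n\le n/2+O(1)$, we get $r\le n\le864\log(k/n)+O(1)$.

Otherwise, take $Z$ as in Proposition \ref{prop:gluing}. For $m\in[n]$ let
\[
Z_m=\{z\in Z\mid m\notin P(z)\},\qquad H_m=\pi_mZ_m.
\]
By Lemma \ref{lem:helly}, each $z\in Z$ lies in at least $r$ of the sets $Z_m$. Put $u=\max_m|H_m|$, so that $1\le u\le k$, and let $\lambda=\log u+3$. Lemma \ref{lem:iso}(1), applied to $Z$ and its subsets $Z_m$, gives
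\begin{equation}
\label{eqn:first}
r|Z|\le\sum_m|Z_m|=\sum_m|H_m|+\sum_m\delta_m(Z_m)\le nu+\lambda|Z|.
\end{equation}

Now fix $m$ with $|H_m|=u$. The set $H_m$ is disjoint from $X_m$, so $Y=X_m\cup H_m$ has $k+u\le2k$ elements. For $i\ne m$ let
\[
H_{m,i}=\{\pi_mz\mid z\in Z_m,\ i\in P(z)\},\qquad e_i=|H_{m,i}|\le u.
\]
Every element of $H_m$ lies in at least $n/2$ of the sets $H_{m,i}$. The map $\pi_i$ sends the $k+e_i$ elements of $X_m\cup H_{m,i}$ into $X_{im}$, which has $k$ elements. Hence $\delta_i(Y)\ge e_i$. By Lemma \ref{lem:iso}(2) with $s=u$,
\begin{equation}
\label{eqn:second}
nu/2\le\sum_{i\ne m}e_i\le2k\lambda.
\end{equation}

Since $k\le2|Z|$, inequalities \eqref{eqn:first} and \eqref{eqn:second} give $r\le9\lambda$. Moreover, \eqref{eqn:second} gives $2^\lambda=8u\le32\lambda k/n$. As $\lambda\le2\cdot2^{\lambda/2}$, it follows that $2^{\lambda/2}\le64k/n$. We conclude that $r\le108+18\log(k/n)$.
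\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{The bound $2d$ is attained}
\begin{theorem}
\label{thm:2d-sharp}
For every $d$ there is $k_0(d)$ such that $h(d,k)=2d$ for all $k\ge k_0(d)$.
\end{theorem}

We deduce this from a general criterion for a function to be a profile.

\begin{notation}
For a function $f$ on the subsets of $[q]$, let $\widehat f(T)=\sum_If(I)T^{|I|}$. We call $f$ \emph{symmetric} if $f(I)$ depends only on $|I|$. A symmetric $f$ is determined by $\widehat f$. Given $D\ge1$, we put
\[
B_j=T^j\quad(0\le j<D),\qquad B_j=T^D(1+T)^{j-D}\quad(j\ge D).
\]
\end{notation}

This basis is familiar from the characterization of the $f$-vectors of nerves of convex sets, conjectured by Eckhoff and proved by Kalai \cite{Kalai}.

\begin{proposition}
\label{prop:cone}
Let $1\le D\le p\le q$, and let $f$ be a symmetric integer-valued function on the subsets of $[q]$. Suppose that $\widehat f=\sum_{j=0}^pc_jB_j$ with all $c_j>0$. Then $mf\in\RR_D$ for all sufficiently large integers $m$.
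\end{proposition}

\begin{proof}
For $0\le j\le p$ let $e=\min\{j,D\}$. For an integer $t\ge1$, the function
\[
\prod_{i=1}^{e}\big(1+(t-1)x_i\big)\prod_{i=j+1}^q(1-x_i)
\]
belongs to $\RR_D$. Let $g_{j,t}\in\RR_D$ be the sum of its images under all permutations of $[q]$. Then $g_{j,t}$ is symmetric, and
\[
\widehat g_{j,t}=q!\,(1+tT)^e(1+T)^{j-e}.
\]
This polynomial has degree $j$. So $g_{0,t},\ldots,g_{p,t}$ is a basis of the rational symmetric functions that vanish on sets of size greater than $p$. As $t\to\infty$ we have $\widehat g_{j,t}/(q!\,t^e)\to B_j$. We can therefore fix $t$ such that all coordinates of $f$ in this basis are positive.

The product $\prod_{i\notin J}(1-x_i)\in\RR_0$ is the indicator function of the subsets of $J$. By M\"obius inversion there are integers $a_0,\ldots,a_p$ with
\[
f=\sum_{|J|\le p}a_{|J|}\prod_{i\notin J}(1-x_i).
\]
Let $g$ be the same sum with each coefficient replaced by its absolute value. Then $g$ is symmetric, it vanishes on sets of size greater than $p$, and $g,f+g\in\RR_0$.

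For a large integer $N$, the coordinates of $Nf-g$ in the basis $(g_{j,t})_j$ are positive rational numbers. Hence $M(Nf-g)\in\RR_D$ for some integer $M\ge1$. It follows that $\RR_D$ contains both
\begin{align*}
MNf&=M(Nf-g)+Mg,\\
(MN+1)f&=M(Nf-g)+(M-1)g+(f+g).
\end{align*}
Every sufficiently large integer is a non-negative integer combination of $MN$ and $MN+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d-sharp}]
Take $D=d$, $q=2d$, $p=2d-1$ and $f=1-x^{[2d]}$, so that $\widehat f=(1+T)^{2d}-T^{2d}$. Sorting the subsets of $[2d]$ with at least $d$ elements by their $d$-th smallest element, which we call $d+s$, gives
\[
(1+T)^{2d}=\sum_{j<d}\binom{2d}{j}B_j+\sum_{s=0}^d\binom{d-1+s}{s}B_{2d-s}.
\]
On the other hand,
\[
T^{2d}=T^d\big((1+T)-1\big)^d=\sum_{s=0}^d(-1)^s\binom ds B_{2d-s}.
\]
So the coefficient of $B_j$ in $\widehat f$ is positive for $j<d$. For $0\le s\le d$ the coefficient of $B_{2d-s}$ is
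\[
\binom{d-1+s}{s}-(-1)^s\binom ds.
\]
This is $0$ for $s=0$ and $2d$ for $s=1$. For $s\ge2$ it is at least $\binom{d+1}{s}-\binom ds>0$. Now apply Proposition \ref{prop:cone}, \eqref{eqn:criterion} and Theorem \ref{thm:2d}.
\end{proof}

\subsection{Examples with few pieces}
\begin{theorem}
\label{thm:construction}
There is an absolute constant $\Gamma>1$ with the following property. If $r$ is an integer with $1\le r\le(d+1)/7$, and $k\ge\Gamma^rd$, then $h(d,k)\ge d+1+r$.
\end{theorem}

The simplex realizes $1-x^{[n]}$ in dimension $n-1$, and we have to save $r$ dimensions. We first save them on a block of $O(r)$ indices, at a cost exponential in $r$. We then combine the blocks at a cost that is only linear in their number.

\begin{lemma}
\label{lem:block}
There is a positive integer $\gamma$ with the following property. Let $r\ge1$ and $G=8(3\gamma)^{16r}$, and let $Q$ be a set of $q$ indices with $4r\le q<8r$. Then
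\[
G(1-x^Q)\in\RR_{q-r},\qquad G+(G+e)x^Q\in\RR_{q-r}
\]
for every integer $e$ with $0\le e\le G/2$.
\end{lemma}

\begin{proof}
For $f=1+2x^{[4]}$ we have
\[
\widehat f=1+4T+6T^2+T^3+3T^3(1+T).
\]
By Proposition \ref{prop:cone} with $D=3$, there is $\gamma\ge1$ with $\gamma(1+2x^{[4]})\in\RR_3$. We also have $\gamma(1-x^{[4]})\in\RR_3$. For a single index $i$, both $\gamma(1+2x_i)$ and $\gamma(1-x_i)$ lie in $\RR_1$.

Partition $Q$ into $r$ sets of size four and $q-4r$ singletons. Merge the parts one at a time by means of the identities
\begin{align*}
3(1+2\alpha\beta)&=(1+2\alpha)(1+2\beta)+2(1-\alpha)(1-\beta),\\
3(1-\alpha\beta)&=(1+2\alpha)(1-\beta)+(1-\alpha)(1+2\beta)+(1-\alpha)(1-\beta).
\end{align*}
The dimensions add up to $3r+(q-4r)=q-r$, and there are fewer than $8r$ parts. With $K=(3\gamma)^{8r}$ we obtain
\begin{equation}
\label{eqn:K}
K(1+2x^Q)\in\RR_{q-r},\qquad K(1-x^Q)\in\RR_{q-r}.
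\end{equation}
Since $G=8K^2$, this proves the first assertion.

Next, write $y^J=\prod_{i\in J}(1-x_i)\in\RR_0$. For $i\notin J$ we have
\[
2^{|J|+1}-y^{J\cup\{i\}}=2\big(2^{|J|}-y^J\big)+y^J(1+x_i).
\]
By induction, $2^{|J|}-y^J\in\RR_1$ for all $J$. Hence
\[
3^q+x^Q=\sum_{J\subset Q}\big(2^{|J|}+(-1)^{|J|}y^J\big)\in\RR_1.
\]
As $K\ge3^q$, we get $K+x^Q\in\RR_1\subset\RR_{q-r}$.

Finally, write $G+e=2Km+l$ with $0\le l<2K$. Then
\[
G+(G+e)x^Q=mK(1+2x^Q)+l(K+x^Q)+(G-mK-lK).
\]
The last term is a non-negative integer, because $mK\le3G/4$ and $lK\le2K^2=G/4$. Together with \eqref{eqn:K}, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Let $n=d+1+r$. Then $8r\le n\le2d$. Partition $[n]$ into $b=\lfloor n/(4r)\rfloor\ge2$ blocks $Q_1,\ldots,Q_b$, of sizes $q_j$ with $4r\le q_j<8r$. Let $Q_{<j}$, $Q_{>j}$ and $Q_{\ne j}$ be the unions of the blocks with index less than, greater than, and different from $j$. Put
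\[
o=1-x^{[n]},\qquad o_j=1-x^{Q_j},
\]
and define $o_{<j}$, $o_{>j}$, $o_{\ne j}$ in the same way. We claim that
\begin{equation}
\label{eqn:blocks}
2(b-1)\,o=\sum_{j=1}^b o_{\ne j}\,(1+x^{Q_j})+\sum_{j=2}^{b-1}o_{<j}\,o_j\,o_{>j}.
\end{equation}
To check this at a set $I$, let $\nu$ be the number of blocks not contained in $I$. If $\nu=0$, both sides vanish. If $\nu=1$, the two sums are $2(b-1)$ and $0$. If $\nu\ge2$, they are $2b-\nu$ and $\nu-2$.

Take $G$ from Lemma \ref{lem:block}, and let $\kappa=2(b-1)G$. We also have $o=o_{\ne j}\,x^{Q_j}+o_j$ for every $j$. So for integers $0\le e_1,\ldots,e_b\le G/2$, identity \eqref{eqn:blocks} yields
\begin{align*}
\Big(\kappa+\sum_{j=1}^b e_j\Big)o
={}&\sum_{j=1}^b o_{\ne j}\big(G+(G+e_j)x^{Q_j}\big)\\
&+\sum_{j=2}^{b-1}o_{<j}\,(Go_j)\,o_{>j}+\sum_{j=1}^be_jo_j.
\end{align*}
By Proposition \ref{prop:operations} and Lemma \ref{lem:block}, the terms of the first sum are profiles in dimension $(n-q_j-1)+(q_j-r)=d$. Those of the second are profiles in dimension $(n-q_j-2)+(q_j-r)=d-1$. Those of the third are profiles in dimension $q_j-1\le n-4r-1\le d$.

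Since $bG/2\ge\kappa/4$, we conclude that $k\,o\in\RR_d$ for every integer $k$ in $[\kappa,5\kappa/4]$. Sums of $m$ such integers give all integers in $[m\kappa,5m\kappa/4]$, and for $m\ge4$ consecutive intervals of this form meet. Thus $k\,o\in\RR_d$ for every $k\ge4\kappa$. Finally,
\[
4\kappa\le8bG\le2nG\le32(3\gamma)^{16r}d.
\]
The theorem follows from \eqref{eqn:criterion}, with $\Gamma=32(3\gamma)^{16}$.
\end{proof}

We can now put the bounds together.

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C>0$ such that \eqref{eqn:main} holds for all $d,k\ge1$.
\end{theorem}

\begin{proof}
The upper bound is given by Theorems \ref{thm:2d} and \ref{thm:log}. For the lower bound, let
\[
\rho=\min\Big\{\frac{d+1}{7},\ \frac{\log(k/d)}{\log\Gamma}\Big\}.
\]
If $\rho\ge1$, then Theorem \ref{thm:construction} with $r=\lfloor\rho\rfloor$ gives $h(d,k)-d>\rho$. By \eqref{eqn:trivial} we have $h(d,k)-d\ge\max\{1,\rho\}$ in all cases. This is at least an absolute constant times $\min\{d,\log(2+k/d)\}$.
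\end{proof}

\begin{corollary}
For $d\ge2$, the least $k$ with $h(d,k)>d+1$ is greater than $d/2+1$ and is $O(d)$.
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:few}. The upper bound follows from Theorem \ref{thm:construction} with $r=1$ if $d\ge6$, and from Theorem \ref{thm:2d-sharp} if $2\le d\le5$.
\end{proof}

\section{Conclusion and future directions}
\label{sec:conclusion}
When every non-empty intersection has exactly $k$ pieces, Helly's theorem holds unchanged until $k$ is of the order of the dimension. The Helly order then grows logarithmically in $k/d$, and it stops at $2d$. We have made no attempt to optimize the constants in \eqref{eqn:main}, and the exact values in the intermediate range remain unknown.

\begin{question}
Is $h(d,k)$ non-decreasing in $k$? What is the least $k$ with $h(2,k)=4$? It lies between $3$ and $48$.
\end{question}

The proofs of Theorems \ref{thm:few} and \ref{thm:log} use convexity only to identify pieces with tuples and to prove Lemma \ref{lem:helly}. By the topological Helly theorem (see \cite[Section 2.4]{BK}), both results remain true for compact pieces all of whose non-empty intersections are contractible. It would be interesting to know what happens for the more general acyclic families of \cite{CGG}, in which two pieces may have a disconnected intersection.

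\end{document}
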